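\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vir}{\mathfrak V}
\newcommand{\Witt}{\mathfrak W}
\newcommand{\cO}{\mathcal O_{\mathfrak W}}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Simplicity of a family of weight Virasoro modules]{A short proof of the simplicity criterion for a family of weight Virasoro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a simple module $W$ over $\C[t]\frac{d}{dt}$, L\"u and Zhao built weight Virasoro modules $\cL(W,\lambda,a,b)$ with infinite dimensional weight spaces, and decided which of them are simple. We give a short, self-contained proof of their theorem, including the list of submodules in the exceptional case $\lambda=-1$. The proof needs no classification of the modules $W$, and one argument covers all $W$, highest weight or not. Their isomorphism theorem follows by the same method.
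\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

All vector spaces are complex, $\C^*=\C\setminus\{0\}$, and $\Z_+=\{0,1,2,\dots\}$. The Virasoro algebra $\Vir$ has a basis consisting of a central element $z$ and elements $d_n=t^{n+1}\frac{d}{dt}$, $n\in\Z$, with
$$[d_m,d_n]=(n-m)d_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}z.$$

Mathieu \cite{Mt} classified the simple weight $\Vir$-modules with finite dimensional weight spaces. Examples with infinite dimensional weight spaces were found by Zhang \cite{Zh}, by Conley and Martin \cite{CM}, and by Liu, L\"u and Zhao \cite{LLZ}. L\"u and Zhao \cite{LZ} then placed the last two constructions in one family $\cL(W,\lambda,a,b)$ and determined its simple members and their isomorphism classes. Non-weight analogues were later studied in \cite{CH,CHHS}.

The family is built from the subalgebra
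$$\Witt=\C[t]\tfrac{d}{dt}=\spn\{d_i\mid i\ge-1\}.$$
Let $\cO$ be the category of $\Witt$-modules in which each vector is killed by all but finitely many $d_i$. For a nontrivial simple $W\in\cO$, the main theorem of \cite{LZ} says that $\cL(W,\lambda,a,b)$ is simple except when $\lambda=1$, or $b=1$, or $\lambda=-1$ and $W$ has highest weight $b-1$. In the last case there are exactly two nonzero proper submodules. Our purpose is to prove this more simply.

We keep two ideas from \cite{LZ}. One is to extract coefficients from $d_{l-m}d_m\cdot v$, viewed as a function of $m$ (see also \cite{LLZ}). The other is to consider the vectors of $W$ common to all weight spaces of a submodule. The simplification comes from three changes.
\begin{enumerate}
\item The proof in \cite{LZ} first shows that $W$ is induced from its socle over $\spn\{d_i\mid i\ge0\}$, on which some $d_r$ acts bijectively, and then expands all vectors over that socle. We use only the degree in $m$ of $(e^{mt}\frac{d}{dt})w$, so this structure theory is not needed.
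\item For $\lambda=-1$, \cite{LZ} treats three kinds of $W$ separately, and one of them requires a further coefficient of $d_{l-m}d_m\cdot v$, involving $d_r^2$. We show instead that any nonzero proper submodule produces a highest weight vector of weight $b-1$. The subcases and the further coefficient disappear.
\item The Virasoro action is a sum of two commuting actions. This reduces the expansion of $d_{l-m}d_m$ to one product, and it exhibits the two exceptional submodules as eigenspaces of an involution. For the non-weight analogues, a corresponding tensor product description is given in \cite[Proposition 5.1]{CHHS}.
\end{enumerate}

Sections 2 and 3 fix notation and prove three elementary lemmas. Section 4 proves the simplicity theorem (Theorem \ref{main}), whose main step is Proposition \ref{key}. Section 5, which is not needed for that theorem, derives the isomorphism theorem. No result of \cite{LZ} is assumed.

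\section{Simple modules in $\cO$}

From now on $W$ and $W'$ are nontrivial simple modules in $\cO$, and $\partial$ denotes the action of $d_{-1}$ on them. They are modules over $\C[[t]]\frac{d}{dt}$, so the operators
$$E_m=e^{mt}\frac{d}{dt}=\sum_{i\ge-1}\frac{m^{i+1}}{(i+1)!}\,d_i\qquad(m\in\Z)$$
are defined. Since $E_0=\partial$, they satisfy
\begin{equation}\label{E}
[E_m,E_n]=(n-m)E_{m+n},\qquad E_m\partial=(\partial-m)E_m.
\end{equation}

No nonzero $w\in W$ is killed by $\Witt$. So there is a largest $r\ge-1$ with $d_rw\ne0$, which we call the \emph{order} $\ord w$. Then $E_mw$ is a polynomial in $m$ of degree $r+1$, with leading coefficient $d_rw/(r+1)!$.

\begin{lemma}\label{order}
If $w\in W$ and $f\in\C[x]$ are nonzero, then $f(\partial)w\ne0$ and $\ord f(\partial)w=\ord w+\deg f$.
\end{lemma}

\begin{proof}
The polynomial $E_mf(\partial)w=f(\partial-m)E_mw$ has degree $\deg f+\ord w+1$ in $m$.
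\end{proof}

A \emph{highest weight vector} of weight $h$ is a nonzero $w_0\in W$ with $d_0w_0=hw_0$ and $d_iw_0=0$ for $i\ge1$. Any such vector generates $W$, so by the PBW theorem and Lemma \ref{order} the vectors $\partial^kw_0$, of weights $h-k$, form a basis. Hence $W$ determines $h$, and determines $w_0$ up to a scalar. Also $h\ne0$, since otherwise $\partial w_0$ would be a second highest weight vector. By \eqref{E},
\begin{equation}\label{hw}
E_mf(\partial)w_0=f(\partial-m)(\partial+mh)w_0.
\end{equation}

\section{The Virasoro modules $\cL(W,\lambda,a,b)$}

\subsection{Two commuting actions}
Let $\lambda\in\C^*$ and $a,b\in\C$. On the space $\cL=\cL(W,\lambda,a,b)=W\otimes\C[t,t^{-1}]$, writing $wt^j$ for $w\otimes t^j$, put
$$A_m(wt^j)=\lambda^mE_mw\,t^{j+m},\qquad B_m(wt^j)=(a+j+mb-\partial)w\,t^{j+m}.$$
The Virasoro action of \cite{LZ} is
$$d_m\cdot v=(A_m+B_m)v,\qquad z\cdot v=0.$$
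It is indeed an action. By \eqref{E}, $[A_m,A_n]=(n-m)A_{m+n}$ and $A_mB_n=B_nA_m$. The relation $[B_m,B_n]=(n-m)B_{m+n}$ is the one for the intermediate series, with $a-\partial$ in place of $a$.

As $d_0$ acts on $Wt^n$ by $a+n$, every submodule has the form $M=\bigoplus_nM_nt^n$ with subspaces $M_n\subseteq W$. We shall use the action in the form
\begin{equation}\label{lin}
d_m\cdot(wt^{n-m})=(\lambda^mE_m+C_{n,m})w\,t^n,\qquad C_{n,m}=a+n-\partial+m(b-1).
\end{equation}

\subsection{Extracting coefficients}
The following standard fact is also the main tool of \cite{LZ} (Proposition 5 there).

\begin{lemma}\label{coef}
Let $V_0\subseteq V$ be vector spaces. Suppose that a finite sum $\sum\mu^mm^kv_{\mu,k}$, over distinct pairs $(\mu,k)\in\C^*\times\Z_+$ and with $v_{\mu,k}\in V$, lies in $V_0$ for all $m\in\Z$. Then every $v_{\mu,k}$ lies in $V_0$.
\end{lemma}

\begin{proof}
Applying linear forms that vanish on $V_0$, it suffices to see that the functions $m\mapsto\mu^mm^k$ are linearly independent. This is clear for fixed $\mu$, and different $\mu$ give different generalized eigenspaces of the shift $m\mapsto m+1$.
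\end{proof}

\begin{lemma}\label{quad}
Assume $\lambda\ne1$ and $b\ne1$. For nonzero $w\in W$ of order $r$, put $\hat w=\frac{1-b}{(r+1)!}d_rw\ne0$. Then for fixed $j,l\in\Z$,
$$d_{l-m}d_m\cdot(wt^j)=\Bigl(m^{r+2}\bigl(\lambda^m+(-1)^r\lambda^{l-m}\bigr)\hat w+R(m)\Bigr)t^{j+l},$$
where $R(m)$ is a finite combination, with coefficients in $W$, of the functions $m^k$ $(k\ge0)$ and $\lambda^{\pm m}m^k$ $(k\le r+1)$.
\end{lemma}

\begin{proof}
Since the two actions commute, $d_{l-m}d_m$ acts as
$$(A_{l-m}A_m+B_{l-m}B_m)+B_{l-m}A_m+B_mA_{l-m}.$$
On $wt^j$, the part in parentheses gives a polynomial in $m$. The next term gives $\lambda^mF(m)t^{j+l}$, where
$$F(m)=\bigl(a+j+lb+(1-b)m-\partial\bigr)E_mw$$
is a polynomial with leading term $m^{r+2}\hat w$. The last term is obtained from it by replacing $m$ with $l-m$.
\end{proof}

In particular, the coefficient of $\lambda^mm^{r+2}$ in Lemma \ref{quad} is
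\begin{equation}\label{top}
\hat w\quad\text{if }\lambda\ne-1,\qquad\qquad\bigl(1+(-1)^{r+l}\bigr)\hat w\quad\text{if }\lambda=-1.
\end{equation}

\section{Simplicity of the modules $\cL(W,\lambda,a,b)$}

We begin with the reducible cases. The submodules in the next lemma are those of \cite[Lemmas 7 and 8]{LZ}.

\begin{lemma}\label{red}
If $\lambda=1$ or $b=1$, then $\cL$ is not simple.
\end{lemma}

\begin{proof}
Let $r$ be the least order of a nonzero vector of $W$, and let $W_r=\{w\in W\mid d_iw=0\text{ for all }i>r\}$. This subspace is nonzero, and it is proper by Lemma \ref{order}. It is stable under $d_k$ for $k\ge0$, hence under $E_m-\partial$. So if $\lambda=1$, then $W_r\otimes\C[t,t^{-1}]$ is a nonzero proper submodule.

If $b=1$, then \eqref{E} gives
$$d_m\cdot\bigl((a+j-\partial)w\,t^j\bigr)=(a+j+m-\partial)(\lambda^mE_m+a+j-\partial)w\,t^{j+m}.$$
So $\bigoplus_j(a+j-\partial)W\,t^j$ is a submodule. By Lemma \ref{order} it is nonzero and contains no $wt^j$ with $\ord w=r$.
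\end{proof}

The third reducible case comes from a symmetry that interchanges the two actions. The map below is that of \cite[Lemma 13]{LZ}, where the corresponding equivalence of modules is traced to \cite{CM}.

\begin{lemma}\label{swap}
Let $W,W'$ have highest weight vectors $w_0,w_0'$ of weights $h,h'$. Then
$$\sigma\bigl(f(\partial)w_0\,t^n\bigr)=\lambda^{-n}f(a+n-\partial)w_0'\,t^n$$
defines an isomorphism $\cL(W,\lambda,a,h'+1)\to\cL(W',\lambda^{-1},a,h+1)$.
\end{lemma}

\begin{proof}
By \eqref{hw}, both $\sigma A_m$ and $B_m\sigma$ send $f(\partial)w_0t^n$ to
$$\lambda^{-n}f(a+n-\partial)\bigl(a+n+m(h+1)-\partial\bigr)w_0'\,t^{n+m}.$$
The inverse of $\sigma$ is the map of the same kind in the other direction. So $\sigma^{-1}A_m=B_m\sigma^{-1}$ as well, and $\sigma$ intertwines the sums $A_m+B_m$.
\end{proof}

For $W$ with highest weight vector $w_0$ of weight $h$, and $\eps\in\{0,1\}$, define subspaces of $\cL(W,-1,a,h+1)$ by
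$$\cL_\eps=\cL_\eps(a,h)=\spn\{d_1^{\,i}\cdot(w_0t^n)\mid i\in\Z_+,\ n\in\eps+2\Z\}.$$

\begin{lemma}\label{split}
$\cL(W,-1,a,h+1)$ is the direct sum of $\cL_0$ and $\cL_1$, and both are submodules.
\end{lemma}

\begin{proof}
Take $W'=W$, $w_0'=w_0$ and $\lambda=-1$ in Lemma \ref{swap}. Then $\sigma$ is an automorphism with $\sigma(w_0t^n)=(-1)^nw_0t^n$, so $\cL_\eps$ lies in its $(-1)^\eps$-eigenspace. By \eqref{hw}, $d_1$ acts on $f(\partial)w_0t^n$ by raising $\deg f$ by one, the leading coefficient being multiplied by $-2$. So the vectors $d_1^{\,i}\cdot(w_0t^{n-i})$, $i\in\Z_+$, span $Wt^n$. Thus $\cL_0+\cL_1$ is the whole module, and $\cL_0,\cL_1$ are the two eigenspaces.
\end{proof}

The converse is contained in the next statement.

\begin{proposition}\label{key}
Assume $\lambda\ne1$ and $b\ne1$, and let $M$ be a nonzero proper submodule of $\cL$. Then $\lambda=-1$, and $W$ has a highest weight vector $u$ of weight $b-1$ such that $ut^n\in M$ for all $n$ of one parity.
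\end{proposition}

\begin{proof}
Let $K=\bigcap_nM_n$. For $w\in K$, \eqref{lin} gives $(\lambda^mE_m+C_{n,m})w\in M_n$ for all $m,n$. Taking the coefficient of $\lambda^mm^{i+1}$, we get $d_iw\in K$ for all $i\ge-1$. So $K$ is a submodule of $W$, and $K=0$ because $M$ is proper.

Choose $j$ and a nonzero $w\in M_j$, say of order $r$, and put $u=\hat w\ne0$. By Lemma \ref{coef}, the coefficient \eqref{top} lies in $M_{j+l}$ for every $l$. If $\lambda\ne-1$, this gives $u\in K$, which is impossible. So $\lambda=-1$, and $u\in M_n$ for all $n$ in $P=j+r+2\Z$.

Now fix any $n\in\Z$. Put $s=1$ if $n\in P$, and $s=-1$ otherwise. For the infinitely many $m$ with $n-m\in P$ we have $\lambda^m=s$, so \eqref{lin} gives
$$\bigl(sE_m+a+n-\partial+m(b-1)\bigr)u\in M_n.$$
This expression is a polynomial in $m$, so its coefficients lie in $M_n$. Hence
$$d_iu\in M_n\quad(i\ge1),\qquad\bigl(d_0+s(b-1)\bigr)u\in M_n.$$
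When $s=1$ we also have $u\in M_n$, so $(d_0-b+1)u\in M_n$ for either sign. As $n$ was arbitrary, the vectors $d_iu$ $(i\ge1)$ and $(d_0-b+1)u$ lie in $K=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 11]{LZ}}]\label{main}
Let $W\in\cO$ be nontrivial and simple, $\lambda\in\C^*$ and $a,b\in\C$.
\begin{enumerate}[$($a$)$]
\item If $W$ has highest weight $h$, then $\cL(W,\lambda,a,b)$ is simple exactly when $\lambda\ne1$, $b\ne1$ and $(\lambda,b)\ne(-1,h+1)$.
\item If $W$ has no highest weight vector, then $\cL(W,\lambda,a,b)$ is simple exactly when $\lambda\ne1$ and $b\ne1$.
\item If $W$ has highest weight $h$, then $\cL_0(a,h)$ and $\cL_1(a,h)$ are simple, and $\cL(W,-1,a,h+1)$ has no other nonzero proper submodule.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (a) and (b) are necessary by Lemmas \ref{red} and \ref{split}, and sufficient by Proposition \ref{key}.

In (c) we have $b=h+1\ne1$. By Proposition \ref{key} and the uniqueness of $w_0$, every nonzero proper submodule contains $\cL_0$ or $\cL_1$. Since the module is $\cL_0\oplus\cL_1$, both summands are simple. Each is therefore also maximal, which proves (c).
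\end{proof}

\section{Isomorphism classes of the modules $\cL(W,\lambda,a,b)$}

Multiplication by $t$ shows that $\cL(W,\lambda,a,b)$ depends only on $a$ modulo $\Z$. We therefore take all parameters $a,a',a''$ with real part in $[0,1)$. Isomorphic modules then have the same $a$, as they have the same weights.

\begin{lemma}\label{hom}
Assume that none of $\lambda,\lambda',b,b'$ equals $1$. Let $M$ be a submodule of $\cL(W,\lambda,a,b)$ and $\phi\colon M\to\cL(W',\lambda',a,b')$ an injective homomorphism, written $\phi(wt^n)=\phi_n(w)t^n$. Let $0\ne w\in M_j$ have order $r$, and put $w'=\phi_j(w)$. Then $\ord w'=r$ and $\lambda'=\lambda^{\pm1}$. Moreover, with $\hat w'$ formed using $b'$,
$$\phi_{j+l}(\hat w)=\begin{cases}
\hat w'&\text{for all }l,\text{ if }\lambda'=\lambda\ne-1,\\
(-1)^r\lambda^{-l}\hat w'&\text{for all }l,\text{ if }\lambda'=\lambda^{-1}\ne-1,\\
\hat w'&\text{for all }l\in r+2\Z,\text{ if }\lambda=-1.
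\end{cases}$$
\end{lemma}

\begin{proof}
By Lemma \ref{coef}, the coefficients of $d_{l-m}d_m\cdot(wt^j)$ lie in $M$, and $\phi$ carries them injectively to those of $d_{l-m}d_m\cdot(w't^j)$. Consider the functions $\mu^mm^k$ with $\mu\ne1$ that occur for some $l$. By Lemma \ref{quad}, their bases $\mu$ are $\lambda^{\pm1}$ and the largest $k$ is $r+2$. This gives the first two claims. The formula follows by comparing coefficients of $\lambda^mm^{r+2}$.
\end{proof}

Let $V$ be a module over $\spn\{d_i\mid i\ge0\}$ in which each vector is killed by all but finitely many $d_i$. The module $\mathcal N(V,a)$ of \cite{LLZ} is $V\otimes\C[t,t^{-1}]$, with $z=0$ and
$$d_m\cdot(vt^n)=\Bigl(a+n+\sum_{i\ge0}\frac{m^{i+1}}{(i+1)!}d_i\Bigr)v\,t^{n+m}.$$

\begin{theorem}[{\cite[Theorem 15]{LZ}}]
Let $\cL=\cL(W,\lambda,a,b)$ be simple.
\begin{enumerate}[$($a$)$]
\item $\cL\cong\cL(W',\lambda',a',b')$ exactly when $a=a'$ and either
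\begin{enumerate}[$($i$)$]
\item $W\cong W'$, $\lambda'=\lambda$ and $b'=b$; or
\item $\lambda'=\lambda^{-1}$, and $W,W'$ have highest weights $b'-1$, $b-1$ respectively.
\end{enumerate}
\item $\cL_\eps(a,h)\cong\cL_{\eps'}(a',h')$ exactly when $(\eps,a,h)=(\eps',a',h')$.
\item No two of $\cL$, $\mathcal N(V,a')$ and $\cL_\eps(a'',h)$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Condition (i) clearly suffices, and (ii) suffices by Lemma \ref{swap}. Conversely, let $\phi$ be an isomorphism. By Lemma \ref{red}, none of $\lambda,\lambda',b,b'$ is $1$. Apply Lemma \ref{hom} to a nonzero $w\in W$ with $j=0,1$, and put $u=\hat w$. We obtain $u_\pm\in W'$ such that
$$\phi_n(u)=u_++\lambda^{-n}u_-\qquad(n\in\Z),$$
where $u_+=0$ unless $\lambda'=\lambda$, and $u_-=0$ unless $\lambda'=\lambda^{-1}$. (For $\lambda=-1$ this says that $\phi_n(u)$ depends only on the parity of $n$.)

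Apply $\phi$ to \eqref{lin} for $u$, and separate the terms with $\lambda^m$ from the polynomial terms. With $C'_{n,m}$ formed using $b'$, this gives
\begin{align}
\phi_n(E_mu)&=E_mu_++\lambda^{-n}C'_{n,m}u_-,\label{one}\\
\phi_n(C_{n,m}u)&=C'_{n,m}u_++\lambda^{-n}E_mu_-.\label{two}
\end{align}
Since $n$ is arbitrary, the coefficients of the positive powers of $m$ in \eqref{two} yield
$$(b-b')u_+=0,\qquad d_0u_-=(b-1)u_-,\qquad d_iu_-=0\quad(i\ge1).$$

Suppose $u_-\ne0$. Then $\lambda'=\lambda^{-1}$ and $W'$ has highest weight $b-1$. If also $u_+\ne0$, then $\lambda'=-1$ and $b'=b$, so the target is not simple by Lemma \ref{split}. Hence $u_+=0$. Now \eqref{one} gives $d_0u=(b'-1)u$ and $d_iu=0$ for $i\ge1$, so (ii) holds.

Suppose $u_-=0$. Then $u_+\ne0$, so $\lambda'=\lambda$ and $b'=b$. The space $N=\{v\in W\mid\phi_n(v)=\phi_0(v)\text{ for all }n\}$ contains $u$. The derivation of \eqref{one} applies to every $v\in N$ and gives $\phi_n(d_iv)=d_i\phi_0(v)$ for $i\ge-1$. So $N$ is a nonzero submodule, $N=W$, and $\phi_0$ is an isomorphism of $\Witt$-modules. Thus (i) holds.

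(b), (c) By Lemma \ref{hom}, isomorphisms among the modules $\cL$ and $\cL_\eps$ preserve the order $\ord w$ of a weight vector $wt^n$. In $\cL$, an order that occurs in one weight space occurs in all of them. In $\cL_\eps$, the weight vectors of order $0$ are the nonzero multiples of $w_0t^n$ with $n\in\eps+2\Z$, by Lemmas \ref{order} and \ref{split}. Hence $\cL\not\cong\cL_\eps$.

For the same reason, an isomorphism $\phi\colon\cL_\eps(a,h)\to\cL_{\eps'}(a,h')$ forces $\eps=\eps'$ and $\phi_n(w_0)=c_nw_0'$ for $n\in\eps+2\Z$, with $c_n\in\C^*$. As $\hat w_0=-h^2w_0$, Lemma \ref{hom} shows that $c_n$ does not depend on $n$. The formula $d_2\cdot(w_0t^n)=(a+n+4h+2)w_0t^{n+2}$ then gives $h=h'$.

Finally, $d_{l-m}d_m\cdot v$ is a polynomial in $m$ for every $l$ and every $v\in\mathcal N(V,a')$. By Lemma \ref{quad} this fails in $\cL$ and in $\cL_\eps$.
\end{proof}

\end{document}
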